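\documentclass[a4paper,11pt]{article}
\usepackage{a4wide}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark*}{Remark}
\numberwithin{equation}{section}

\def\E{\mathbb{E}}
\def\P{\mathbb{P}}
\def\F{\mathcal{F}}
\def\Rc{\mathcal{R}}
\def\X{\mathcal{X}}
\def\Fb{\overline{F}}
\def\Ind{\mathbf{1}}
\def\ep{\varepsilon}
\newcommand{\dd}{\mathrm{d}}

\title{A short proof of the long-time asymptotics of\\
$N$-particle branching random walk with polynomial tails}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the $N$-particle branching random walk, every particle has two children, the children make independent non-negative jumps, and the $N$ right-most children survive. For jumps with regularly varying tails, B\'erard and Maillard determined how this system moves when time and then $N$ tend to infinity. We give a short proof of their theorem in all four of its regimes. The proof rests on an elementary inequality, which bounds a sum by its best well-spaced subsum plus the minima of nearby pairs of terms. It needs neither regeneration times nor large deviation asymptotics. When the jumps have infinite mean, it gives the limit law for every fixed $N$.
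\end{abstract}

\section{Introduction}

\subsection{Definitions}

\paragraph{The $N$-BRW.}
Fix a non-negative random variable $X$ with tail
\[
\Fb(x)=\P(X>x)=1/h(x),\qquad x\ge0,
\]
where $h$ varies regularly at infinity with index $\alpha>0$. Let $X_{k,i}$, for $k\ge1$ and $1\le i\le 2N$, be independent copies of $X$, and let $\F_n$ be the $\sigma$-field generated by those with $k\le n$. The $N$-BRW has $N$ particles, whose positions at time $n$ are $\X_1(n)\le\dots\le\X_N(n)$. They all start at $0$. Generation $k$ consists of the $2N$ \emph{children} $u=(k,i)$, and we write $|u|=k$. The parent of $u$ is the particle of rank $\lceil i/2\rceil$ at time $k-1$, and $u$ is placed at
\[
\X_{\lceil i/2\rceil}(k-1)+X_u .
\]
The $N$ right-most children become the particles at time $k$, ties being broken by the index $i$. For $N=1$ this is an ordinary random walk, so we take $N\ge2$.

The time and space scales of the system are
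\[
\ell=\lceil\log_2N\rceil,\qquad c_N=h^{-1}(2N\log_2N),
\]
where $h^{-1}(y)=\inf\{x\ge0:h(x)>y\}$. Whenever $c_N$ appears, $N$ is large enough that $c_N>0$.

\paragraph{The stairs process.}
Take a Poisson point process on $(0,\infty)^2$ with intensity $\dd t\otimes\alpha x^{-\alpha-1}\dd x$. Put $\xi_t=x$ if $(t,x)$ is one of its points, and $\xi_t=0$ at all other real times. The stairs process is
\begin{equation}\label{eq:stairs}
\Rc^\alpha(t)=\sup\Big\{\sum_{i=1}^k\xi_{t_i}:\ k\ge1,\ t_1<\dots<t_k\le t,\ t_{i+1}-t_i\ge1\text{ for all }i<k\Big\}.
\end{equation}
This is the process of \cite{BM}. Indeed, splitting off the last summand gives $\Rc^\alpha(t)=\sup_{s\le t}(\Rc^\alpha(s-1)+\xi_s)$. The terms with $s<t-1$ are at most $\Rc^\alpha(t-1)$, so the supremum can be restricted to $s\in[t-1,t]$. This is the recursion used as a definition in \cite{BM}.

\subsection{Statement of the result}

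Write $\mathcal L(Y)$ for the law of $Y$ and $d$ for the Prokhorov metric. The result we prove is the main theorem of B\'erard and Maillard \cite[Theorem~1.2]{BM}, with the last two cases in a sharper form.

\begin{theorem}\label{th:main}
If $\E[X]<\infty$, then $\X_1(n)/n$ and $\X_N(n)/n$ converge almost surely and in $L^1$ to the same constant $v_N$. Moreover, the following statements hold, with $i\in\{1,N\}$.
\begin{enumerate}[label=\textup{(\roman*)}]
\item If $\alpha>1$, then $\Rc^\alpha(t)/t$ converges almost surely and in $L^1$ to a constant $\rho_\alpha\in(0,\infty)$, and $v_N\sim\rho_\alpha c_N/\log_2N$ as $N\to\infty$.

\item If $\alpha=1$ and $\E[X]<\infty$, then, as $N\to\infty$,
\[
v_N\sim\frac{c_N}{\log_2N}\int_1^\infty\frac{h(c_N)}{h(c_Nx)}\,\dd x .
\]

\item If $\alpha=1$ and $\E[X]=\infty$, put $b^N_n=\int_1^{h^{-1}(n)}h(c_N)/h(c_Nx)\,\dd x$. For fixed $N$,
\[
\frac{\log_2N}{c_N}\,\frac{\X_i(n)}{nb^N_n}\longrightarrow\frac{2N\log_2N}{h(c_N)}
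\qquad\text{in probability as }n\to\infty,
\]
and consequently
\[
\lim_{N\to\infty}\limsup_{n\to\infty}
d\Big(\mathcal L\Big(\frac{\log_2N}{c_N}\,\frac{\X_i(n)}{nb^N_n}\Big),\delta_1\Big)=0 .
\]

\item If $0<\alpha<1$, let $W_\alpha$ satisfy $\E[e^{-\lambda W_\alpha}]=\exp\big(-\alpha\int_0^\infty(1-e^{-\lambda x})x^{-\alpha-1}\dd x\big)$. For every $N$,
\[
\lim_{n\to\infty}d\Big(\mathcal L\Big((2N)^{-1/\alpha}\frac{\X_i(n)}{h^{-1}(n)}\Big),\mathcal L(W_\alpha)\Big)=0 .
\]
\end{enumerate}
\end{theorem}

\begin{remark*}
In \cite{BM}, cases (iii) and (iv) are stated only in the iterated limit $\lim_N\limsup_n$. The arXiv version of that paper, whose numbering we follow, has $(2N)^{-\alpha}$ in case (iv). This is a misprint for $(2N)^{-1/\alpha}$, which is the factor that results from \cite[Theorem~2.5]{BM}. By (iv), the statement with $(2N)^{-\alpha}$ is false.
\end{remark*}

\subsection{Heuristics and proof strategy}

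Let $M_k$ be the largest jump in generation $k$. A particle needs $\ell$ generations to produce $N$ descendants, so the whole population has caught up with a jump $\ell$ generations after it was made. The system can therefore add up any family of $M_k$'s whose indices are more than $\ell$ apart. Let $R(n)$ be the best such sum up to time $n$.

For any non-negative sequence, the spacing constraint costs at most the sum of the minima of all pairs of terms at distance at most $\ell$ (Lemma~\ref{lem:pair}). The minimum of two independent jumps has tail $\Fb^2$, which is much lighter than $\Fb$. We use this in two ways.

Applied to the sequence $(M_k)$, it shows that the constraint is negligible when $\alpha\le1$. In particular, if $\E[X]=\infty$, the system simply follows the random walk $M_1+\dots+M_n$.

Applied to the jumps along an ancestral line, it shows that the system cannot do much better than $R(n)$. Per generation, there are of order $N^2\ell$ pairs of children born at most $\ell$ generations apart, but only $O(N^2)$ of these pairs lie on a common line. The factor $\ell$ gained here makes the error negligible for the jumps of order $c_N$. The smaller jumps are handled by one exponential moment.

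\subsection{Discussion}

The model goes back to work of Brunet and Derrida \cite{BD} on front propagation, and B\'erard and Gou\'er\'e \cite{BG} found the asymptotics of its speed for light tails. For polynomial tails, the only earlier proof of Theorem~\ref{th:main} that we know of is the one in \cite{BM}. It has two substantial parts.
\begin{itemize}
\item The $N$-BRW is bounded above by a discretised stairs process with a shortened delay. The running maximum of the error is controlled through a large deviation theorem for heavy-tailed sums \cite[Section~3.2]{BM}.
\item A family of stairs processes depending on $N$ is cut at regeneration times. The convergence of these times is established, together with the tail asymptotics of the increment over one cycle, uniformly in $N$ \cite[Section~2]{BM}.
\end{itemize}
Here the first part is replaced by Proposition~\ref{prop:upper}, and the second by Lemmas~\ref{lem:pair} and~\ref{lem:gamma}. No result of \cite{BM} is assumed. That paper also contains a functional limit theorem on the time scale $\log N$, which is a separate result and is not treated here.

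Several ingredients are borrowed, and we reprove them below. The process $R(n)$, the lower bound it provides, and its comparison with the Poisson process on a grid are from \cite[Propositions~3.1 and~4.1]{BM}. The existence of $v_N$ by subadditivity is from \cite[Proposition~2]{BG}. Truncating the jumps and bounding an exponential moment is a standard device for heavy-tailed branching random walks \cite{Du83,Ga}. Penington, Roberts and Talyig\'as \cite{PRT} use it in their study of the genealogy of the present model, together with the fact that a line is unlikely to make two big jumps within $\ell$ generations. Proposition~\ref{prop:upper} turns these two ideas into a bound in expectation that holds at all times. Finally, Lemma~\ref{lem:pair} is a weighted form of the deletion argument for independent sets in graphs \cite[Chapter~3]{AS}.

\subsection{Organisation of the paper}

Section~\ref{sec:stairs} lists the textbook results we use and treats well-spaced sums. Section~\ref{sec:brw} compares the $N$-BRW with $R(n)$, and Section~\ref{sec:dsp} compares $R(n)$ with the stairs process. The four cases of Theorem~\ref{th:main} are deduced in Section~\ref{sec:proof}.

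\section{Properties of the stairs process and its discretisation}
\label{sec:stairs}

\subsection{Standard facts}

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:king} \emph{Kingman's theorem} \cite[Theorem~6.6.1]{Du96}. Let $(\omega_k)$ be i.i.d.\ and let $U_{m,n}=f_{n-m}(\omega_{m+1},\dots,\omega_n)$ be non-negative, with $U_{0,n}\le U_{0,m}+U_{m,n}$ for $0<m<n$ and $\E[U_{0,1}]<\infty$. Then $U_{0,n}/n$ converges almost surely and in $L^1$ to a finite constant.

\item\label{F:inv} \cite[Proposition~1.3.6, Theorem~1.5.12]{BGT}. We have $\log h(x)\sim\alpha\log x$. The function $h^{-1}$ varies regularly with index $1/\alpha$, and $h(h^{-1}(y))\sim y$.

\item\label{F:potter} \emph{Potter's bound} \cite[Theorem~1.5.6]{BGT}. For $0<\beta<\alpha$ and $\ep>0$ there is a constant $C$ such that $\Fb(cx)\le Cx^{-\beta}\Fb(c)$ for all large $c$ and all $x\ge\ep$.

\item\label{F:kara} \cite[Proposition~1.5.9a]{BGT}. If $\alpha=1$, then $I(x)=\int_0^x\Fb(y)\,\dd y$ varies slowly and $x\Fb(x)=o(I(x))$.

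\item\label{F:stable} \emph{The stable limit theorem} \cite[Section~XIII.6]{Fe}. Let $Y_k\ge0$ be i.i.d., with a regularly varying tail of index $-\alpha\in(-1,0)$. If $n\P(Y_1>s_n)\to1$, then $(Y_1+\dots+Y_n)/s_n$ converges in law to $W_\alpha$.
\end{enumerate}

By \ref{F:inv}, $\Fb(c_N)\sim1/(2N\ell)$. If $\alpha\ge1$ and $\ep>0$ is fixed, \ref{F:potter} with $\beta=3/4$ then gives
\begin{equation}\label{eq:square}
N^2\int_{\ep c_N}^\infty\Fb(x)^2\,\dd x=O(c_N/\ell^2)\qquad\text{as }N\to\infty .
\end{equation}
The variables $M_k=\max_{i\le2N}X_{k,i}$ are i.i.d., and $M$ will denote a variable with their law. By Bonferroni's inequalities,
\begin{equation}\label{eq:M}
2N\Fb(x)\big(1-N\Fb(x)\big)\le\P(M>x)\le2N\Fb(x).
\end{equation}
Hence $\P(M>x)\sim2N\Fb(x)$ in two regimes: as $x\to\infty$ with $N$ fixed, and as $N\to\infty$ uniformly in $x\ge\ep c_N$.

\subsection{Sparse sums}

Call a pair of integers $(j,k)$ \emph{close} if $0<k-j\le\ell$, and call a set \emph{sparse} if it contains no close pair. For $x_1,\dots,x_n\ge0$, define
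\[
\Phi(x_1,\dots,x_n)=\max\Big\{\sum_{k\in A}x_k:\ A\subset\{1,\dots,n\}\text{ sparse}\Big\}.
\]
This function is non-decreasing in each variable. The \emph{discretised stairs process} is
\[
R(n)=\Phi(M_1,\dots,M_n).
\]

\begin{lemma}\label{lem:pair}
For all $x_1,\dots,x_n\ge0$,
\[
\sum_{k=1}^nx_k\le\Phi(x_1,\dots,x_n)+\sum_{(j,k)\text{ close}}x_j\wedge x_k .
\]
\end{lemma}

\begin{proof}
In each close pair, mark one index at which the minimum is attained. The marked indices contribute at most the last sum, and the unmarked ones form a sparse set.
\end{proof}

Given an integrable variable $V\ge0$ with independent copies $V_k$, let
\[
\gamma(V)=\lim_{n\to\infty}\tfrac1n\E[\Phi(V_1,\dots,V_n)].
\]
The limit exists by \ref{F:king}, because subsets of sparse sets are sparse. It depends on $\ell$ and on the law of $V$, and $\gamma(cV)=c\gamma(V)$ for $c>0$.

\begin{lemma}\label{lem:gamma}
For integrable $V,V'\ge0$ and any $a>0$,
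\begin{gather}
|\gamma(V)-\gamma(V')|\le\frac a\ell+\int_a^\infty\big|\P(V>x)-\P(V'>x)\big|\,\dd x,\label{eq:lip}\\
-\ell\int_a^\infty\P(V>x)^2\,\dd x\le\gamma(V)-\int_a^\infty\P(V>x)\,\dd x\le\frac a\ell .\label{eq:tail}
\end{gather}
\end{lemma}

\begin{proof}
Realise $V_k$ and $V'_k$ as quantiles of the same uniform variable, independently for each $k$. For each $x$, one of the events $\{V_k>x\}$ and $\{V'_k>x\}$ then contains the other. So the mean of
\[
\Delta_k=\int_a^\infty\Ind_{\{V'_k\le x<V_k\}}\,\dd x
\]
is at most the integral in \eqref{eq:lip}. Also $V_k\le V'_k+a+\Delta_k$, and a sparse subset of $\{1,\dots,n\}$ has at most $\lceil n/\ell\rceil$ elements. Therefore
\[
\Phi(V_1,\dots,V_n)\le\Phi(V'_1,\dots,V'_n)+a\lceil n/\ell\rceil+\Delta_1+\dots+\Delta_n .
\]
Taking expectations, and then exchanging $V$ and $V'$, proves \eqref{eq:lip}.

The upper bound in \eqref{eq:tail} is the case $V'=0$. For the lower bound, apply Lemma~\ref{lem:pair} to the variables $(V_k-a)_+\le V_k$. Each has mean $\int_a^\infty\P(V>x)\,\dd x$. There are at most $n\ell$ close pairs, and the minimum of each pair has mean $\int_a^\infty\P(V>x)^2\,\dd x$.
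\end{proof}

\subsection{The speed of the stairs process}

Let $\zeta=\max_{0<t\le1}\xi_t$, so that $\P(\zeta\le x)=\exp(-x^{-\alpha})$. The maximum of $\xi$ over an interval of length $s$ has the law of $s^{1/\alpha}\zeta$.

\begin{proposition}\label{prop:rho}
For $\alpha>1$, $\Rc^\alpha(t)/t$ converges almost surely and in $L^1$ to a constant $\rho_\alpha\in(0,\infty)$.
\end{proposition}

\begin{proof}
Let $U_{m,n}$ be the supremum in \eqref{eq:stairs} with all times restricted to $(m,n]$. This family is subadditive, and $U_{0,1}=\zeta$ is integrable. So \ref{F:king} gives the convergence along the integers, and monotonicity extends it to real $t$. Selecting the highest point in every second unit interval shows that $\rho_\alpha\ge\E[\zeta]/2>0$.
\end{proof}

\section{Comparing the BRW with the discretised stairs process}
\label{sec:brw}

\subsection{Lower bound}

\begin{proposition}\label{prop:lower}
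For all $n\ge1$,
\[
R(n)\le\X_N(n)\le M_1+\dots+M_n\qquad\text{and}\qquad\X_N(n)\le\X_1(n+\ell).
\]
If $\E[X]<\infty$, then $\X_1(n)/n$ and $\X_N(n)/n$ converge almost surely and in $L^1$ to the same constant $v_N$, and $v_N\ge\gamma(M)$.
\end{proposition}

\begin{proof}
Jumps are non-negative, so the number of particles in a half-line $[x,\infty)$ at least doubles at each step, until it reaches $N$. Hence $\X_1$ and $\X_N$ are non-decreasing, and $\X_N(n)\le\X_1(n+\ell)$ because $2^\ell\ge N$. Next,
\[
\X_1(k-1)+M_k\le\X_N(k)\le\X_N(k-1)+M_k .
\]
The right inequality gives $\X_N(n)\le M_1+\dots+M_n$. The left one gives $\X_N(k)\ge M_k$, and also $\X_N(k)\ge\X_N(j)+M_k$ whenever $k-j>\ell$. Iterating along a sparse set yields $\X_N(n)\ge R(n)$.

Suppose that $\E[X]<\infty$. Let $U_{m,n}$ be the right-most position at time $n$ when the system is restarted at time $m$ with all particles at $0$, using the same variables $X_{k,i}$. For given jumps, one step of the dynamics is a coordinatewise non-decreasing map of the ordered positions, and it commutes with translations. Moving all particles to $\X_N(m)$ at time $m$ therefore shows that $U_{0,n}\le U_{0,m}+U_{m,n}$. By \ref{F:king}, $\X_N(n)/n$ converges almost surely and in $L^1$ to a constant $v_N$. So does $\X_1(n)/n$, since $\X_N(n-\ell)\le\X_1(n)\le\X_N(n)$. Finally, $v_N\ge\gamma(M)$ because $\X_N(n)\ge R(n)$.
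\end{proof}

\subsection{Upper bound}

\begin{proposition}\label{prop:upper}
If $\E[X]<\infty$, then $v_N=\gamma(M)+o(c_N/\ell)$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Note that $\alpha\ge1$. Fix $\ep>0$ and put $a=\ep c_N$. For children $u$ and $v$, write $u\prec v$ if $u$ is a strict ancestor of $v$, and $u\preceq v$ if $u\prec v$ or $u=v$. Set
\[
S_v=\sum_{u\preceq v}X_u\wedge a,\qquad
Q_n=\sum_{\substack{u\prec v,\ |v|\le n\\ |v|-|u|\le\ell}}\big((X_u\wedge X_v)-a\big)_+ .
\]
Let $x_1,\dots,x_n$ be the jumps along the ancestral line of the right-most particle at time $n$. Write $x_k=(x_k\wedge a)+(x_k-a)_+$, and apply Lemma~\ref{lem:pair} to the numbers $(x_k-a)_+\le M_k$. This gives
\begin{equation}\label{eq:key}
\X_N(n)\le R(n)+Q_n+\max_{|v|=n}S_v .
\end{equation}
We bound the expectations of the last two terms.

\emph{Pairs of large jumps.} Fix a child $u$ and an integer $r\ge1$, and let $k=|u|+r$. The set of descendants of $u$ in generation $k$ has at most $2^r$ elements. This set and $X_u$ are both $\F_{k-1}$-measurable, while the jumps of generation $k$ are independent of $\F_{k-1}$. Therefore
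\[
\E\Big[\sum_{v\succ u,\ |v|=k}\Ind_{\{X_u\wedge X_v>x\}}\Big]\le2^r\,\Fb(x)^2 .
\]
Integrate over $x>a$, and sum over $1\le r\le\ell$ and over the $2Nn$ children $u$ with $|u|\le n$. Since $2+4+\dots+2^\ell\le4N$, we obtain
\begin{equation}\label{eq:Q}
\E[Q_n]\le8N^2n\int_a^\infty\Fb(x)^2\,\dd x .
\end{equation}

\emph{Truncated jumps.} Take $\lambda=(\log N)/(2a)$. By \ref{F:inv}, $\log(1/\lambda)\sim\log c_N\sim\alpha^{-1}\log N$, and so $\Fb(1/\lambda)=N^{-1+o(1)}$. Distinguishing whether or not $X\le1/\lambda$, we get for large $N$
\[
\E[e^{\lambda(X\wedge a)}]\le e+e^{\lambda a}\,\Fb(1/\lambda)=e+N^{-1/2+o(1)}\le3 .
\]
Let $Z_n=\sum_{|v|=n}e^{\lambda S_v}$. Then $\E[Z_1]\le6N$, and $\E[Z_{n+1}\,|\,\F_n]\le6Z_n$ because each $v$ has at most two children. Thus $\E[Z_n]\le6^nN$, and Jensen's inequality yields
\begin{equation}\label{eq:S}
\E\Big[\max_{|v|=n}S_v\Big]\le\frac{\log\E[Z_n]}{\lambda}\le\frac{2a}{\log N}\,(2n+\log N).
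\end{equation}

Now take expectations in \eqref{eq:key}, divide by $n$ and let $n\to\infty$. By \eqref{eq:Q}, \eqref{eq:S} and \eqref{eq:square},
\[
0\le v_N-\gamma(M)\le O(c_N/\ell^2)+\frac{4\ep c_N}{\log N}.
\]
As $\ep$ is arbitrary, the proposition follows.
\end{proof}

\section{Comparing the discretised stairs process and the stairs process}
\label{sec:dsp}

\begin{proposition}\label{prop:dsp}
If $\alpha>1$, then $\gamma(M)\sim\rho_\alpha c_N/\ell$ as $N\to\infty$.
\end{proposition}

\begin{proof}
Cut $(0,\infty)$ into the cells $((k-1)/w,k/w]$, $k\ge1$. The maxima of $\xi$ over these cells are independent copies of $w^{-1/\alpha}\zeta$.

For $w=\ell$, points chosen from a sparse set of cells are more than $1$ apart. So $\Phi$ of the first $n$ cell maxima is at most $\Rc^\alpha(n/\ell)$. For $w=\ell+1$, points at least $1$ apart lie in a sparse set of cells. So $\Phi$ of the first $n$ cell maxima is at least $\Rc^\alpha(n/(\ell+1))$. With $V=\ell^{-1/\alpha}\zeta$, Proposition~\ref{prop:rho} now gives
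\[
\frac{\rho_\alpha}{\ell+1}\le\gamma\big((\ell+1)^{-1/\alpha}\zeta\big)\le\gamma(V)\le\frac{\rho_\alpha}{\ell},
\]
whence $\ell\gamma(V)\to\rho_\alpha$.

It remains to replace $V$ by $M/c_N$. By \eqref{eq:lip}, for every $\ep>0$,
\[
\big|\ell\gamma(M)/c_N-\ell\gamma(V)\big|\le\ep+\int_\ep^\infty\big|\ell\,\P(M>c_Nx)-\ell\,\P(V>x)\big|\,\dd x .
\]
Both terms in the integrand tend to $x^{-\alpha}$, by \eqref{eq:M} and because $\P(V>x)=1-\exp(-x^{-\alpha}/\ell)$. The second is at most $x^{-\alpha}$. By \eqref{eq:M} and \ref{F:potter}, the first is at most $Cx^{-\beta}$ for large $N$, with $1<\beta<\alpha$. The integral therefore tends to $0$ by dominated convergence, and $\ep$ is arbitrary.
\end{proof}

\section{Proof of Theorem~\ref{th:main}}
\label{sec:proof}

When the mean is infinite, the following lemma reduces the problem to the random walk $T_n=M_1+\dots+M_n$.

\begin{lemma}\label{lem:walk}
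Let $p=\min(1,3\alpha/2)$. For fixed $N$ and $i$, the sequence $n^{-1/p}(T_n-\X_i(n))$ is tight.
\end{lemma}

\begin{proof}
Let $D_n$ be the sum of $M_j\wedge M_k$ over the close pairs in $\{1,\dots,n\}$. For $n>\ell$, Proposition~\ref{prop:lower} and Lemma~\ref{lem:pair} give
\[
T_n\ge\X_i(n)\ge\X_N(n-\ell)\ge R(n-\ell)\ge T_n-(T_n-T_{n-\ell})-D_n .
\]
The law of $T_n-T_{n-\ell}$ does not depend on $n$. The tail of $M_1\wedge M_2$ is at most $(2N\Fb)^2$, so $\E[(M_1\wedge M_2)^p]$ is finite because $p<2\alpha$. Since $p\le1$, we have $\E[D_n^p]\le n\ell\,\E[(M_1\wedge M_2)^p]$. Markov's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:main}]
The existence of $v_N$ is part of Proposition~\ref{prop:lower}.

\medskip\noindent
\emph{Case $\alpha>1$.} Combine Propositions~\ref{prop:rho}, \ref{prop:upper} and~\ref{prop:dsp}, and note that $\ell\sim\log_2N$.

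\medskip\noindent
\emph{Case $\alpha=1$, $\E[X]<\infty$.} Apply \eqref{eq:tail} with $V=M$ and $a=c_N$. By \eqref{eq:M} and \eqref{eq:square}, both bounds there are $O(c_N/\ell)$. Proposition~\ref{prop:upper} then gives
\[
v_N=\int_{c_N}^\infty\P(M>x)\,\dd x+O(c_N/\ell).
\]
Put $J_N=\int_1^\infty h(c_N)/h(c_Nx)\,\dd x$. By \eqref{eq:M},
\[
\int_{c_N}^\infty\P(M>x)\,\dd x\sim2N\int_{c_N}^\infty\Fb(x)\,\dd x=\frac{2Nc_N}{h(c_N)}\,J_N\sim\frac{c_N}{\log_2N}\,J_N .
\]
Fatou's lemma gives $\liminf J_N\ge\int_1^\infty\dd x/x=\infty$, so the error $O(c_N/\ell)$ is negligible.

\medskip\noindent
\emph{Case $\alpha=1$, $\E[X]=\infty$.} Fix $N$ and put $a_n=h^{-1}(n)$, so that $n\Fb(a_n)\to1$. The function $I$ of \ref{F:kara} varies slowly and tends to infinity, and $a_n=o(nI(a_n))$. For fixed $K>0$, let $T'_n=\sum_{k\le n}M_k\wedge(Ka_n)$. By \eqref{eq:M},
\[
\E[T'_n]\sim2Nn\,I(Ka_n)\sim2Nn\,I(a_n),\qquad
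\operatorname{Var}(T'_n)\le Ka_n\E[T'_n]=o\big(\E[T'_n]^2\big).
\]
Moreover, $\P(T_n\ne T'_n)\le2Nn\Fb(Ka_n)\to2N/K$. As $K$ is arbitrary, Chebyshev's inequality shows that $T_n/(nI(a_n))\to2N$ in probability. By Lemma~\ref{lem:walk}, in which $p=1$, the same is true of $\X_i(n)/(nI(a_n))$. Finally,
\[
b^N_n=\frac{h(c_N)}{c_N}\big(I(c_Na_n)-I(c_N)\big)\sim\frac{h(c_N)}{c_N}\,I(a_n)\qquad\text{as }n\to\infty .
\]
This proves the first statement of (iii). The second follows because $2N\log_2N/h(c_N)\to1$.

\medskip\noindent
\emph{Case $0<\alpha<1$.} Fix $N$ and put $s_n=(2N)^{1/\alpha}h^{-1}(n)$. By \eqref{eq:M} and \ref{F:inv}, the tail of $M$ varies regularly with index $-\alpha$, and $n\P(M>s_n)\to1$. By \ref{F:stable}, $T_n/s_n$ converges in law to $W_\alpha$. The exponent $p$ of Lemma~\ref{lem:walk} exceeds $\alpha$, so $n^{1/p}=o(s_n)$. Hence $\X_i(n)/s_n$ has the same limit in law, which is (iv).
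\end{proof}

\end{document}
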